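\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Web}{\operatorname{Web}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ext}{\textstyle\bigwedge\nolimits_q}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\cK}{\mathcal K}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

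\begin{document}
\title{Generators and relations for representations of $U_q(\mathfrak{gl}(m|1))$ over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a diagrammatic presentation of the category generated by the standard representation of $U_q(\gl(m|1))$, its dual, and a range of exterior powers, at roots of unity and in positive characteristic. The relations are the HOMFLY-PT skein relations, one Young symmetriser and its reflection. The presentation holds exactly when the quantum characteristic exceeds $m+1$. At $q=1$ this answers a question of Coulembier, Etingof, Kleshchev and Ostrik for $GL(m|1)$. For all $m,n$ and quantum characteristic greater than $m+n$, we show that tangles span the morphisms out of any object in the tensor ideal generated by the smallest typical polynomial representation of $U_q(\gl(m|n))$.
\end{abstract}
\maketitle

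\section{Introduction}
The quantum link invariants of type $A$ can be computed with the trivalent graphs of Murakami, Ohtsuki and Yamada \cite{MOY}. Cautis, Kamnitzer and Morrison \cite{CKM} showed that these graphs account for all intertwiners between tensor products of exterior powers of the standard representation of $U_q(\mathfrak{sl}_n)$, and found all relations among them. The Alexander polynomial comes instead from $U_q(\gl(1|1))$. Grant \cite{Gr} proved the corresponding theorem for this superalgebra over $\mathbb C(q)$, where one further family of relations is needed.

Grant's theorem has since been extended in several directions. Queffelec and Sartori \cite{QS} treated $\gl(m|n)$ and added duals, and Tubbenhauer, Vaz and Wedrich \cite{TVW} gave presentations involving both exterior and symmetric powers. More recently, Enugandla \cite{En} found bases of $\gl(1|1)$ webs, and Garoufalidis and Yu \cite{GY} developed webs for typical representations of $\mathfrak{sl}(2|1)$. All of this work takes place in characteristic zero, with $q$ generic or $q=1$, where the tensor powers of the standard representation $V$ are semisimple.

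For $\gl(m)$ no such assumption is necessary \cite{Ha}, but for superalgebras some assumption is. Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} showed that if $mn\neq0$ and the symmetric groups span $\End_{GL(m|n)}(V^{\otimes r})$ for all $r$ in characteristic $p>2$, then $p>m+n$. They proved the converse for $GL(1|1)$, and left it as an open question in general.

In this paper we determine the exact range in which the presentation holds for $\gl(m|1)$. Let $\kk$ be any field and $q\in\kk^\times$. Put $[a]=q^{a-1}+q^{a-3}+\dots+q^{1-a}$, and let $\ell$ be the least positive integer with $[\ell]=0$, or $\infty$ if there is none. Call a colour $c\geq1$ \emph{admissible} if $c<\ell$, or if the remainder of $c$ modulo $\ell$ is at least $m$. Let $\Rep$ be the full subcategory of $U_q(\gl(m|1))$-modules monoidally generated by the exterior powers $\ext^cV$ with $c$ admissible, and their duals. We define a category $\Web^\Xi$ of coloured diagrams from the skein relations, one relation on $2m+2$ strands, and its reflection. Our main result is the following (Theorem \ref{th:main} and Proposition \ref{pr:sharp}).

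\begin{thm*}
Let $m\geq1$. If $\ell>m+1$, there is an equivalence of monoidal categories
\[\Web^\Xi\to\Rep.\]
If $\ell\leq m+1$, tangles do not span the endomorphisms of $V^{\otimes(m+\ell)}$.
\end{thm*}

When $\ell=\infty$ every colour is admissible, and for $m=1$ we recover a description of the category studied in \cite{Gr}, with duals. The case $q=1$ answers the question of \cite{CEKO} for $GL(m|1)$, and so for $GL(1|m)$ by twisting with the sign. It also determines the kernel.

The main difference from the generic case is that the antisymmetriser on $c$ strands acts as zero once $c\geq m+\ell$, although $\ext^cV$ never vanishes. One has to divide it by $[c-m]!$. A division of this kind appears in \cite{CEKO} as a way to produce an endomorphism which does \emph{not} come from the symmetric group. We show that for $\ell>m+1$ the extra relation allows the division to be carried out with diagrams. The divided antisymmetrisers then play the part of the usual ones in a basis modelled on that of Murphy \cite{Mu}, as used for $\gl(m)$ in \cite{Ha}.

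For general $m$ and $n$ we prove the following (Theorem \ref{th:typical}). Let $\cK$ be the summand of $V^{\otimes mn}$ attached to the rectangle with $m$ rows and $n$ columns.

\begin{thm*}
Let $m,n\geq1$ and $m+n<\ell<\infty$. For any tensor products $Z,Z'$ of copies of $V$ and $V^*$, every $U_q(\gl(m|n))$-morphism $\cK\otimes Z\to Z'$ is a linear combination of tangles.
\end{thm*}

In characteristic zero with $q=1$, endomorphisms of a typical Kac module tensored with powers of $V$ were described by Brundan and Stroppel \cite{BS}. Our proof uses their weight diagrams wrapped around a circle, and the modified dimensions of \cite{GPT}.

Two things are not settled here. We do not know whether the factor $\cK$ can be removed when $m,n\geq2$, which would answer the question of \cite{CEKO} completely. We also give no presentation for the exterior powers of inadmissible colour.

\section{Skein calculus}
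\subsection{The skein category}\label{se:skein}
For $d\in\Z$, the category $\Sk_d$ has as objects the words in $\uparrow$ and $\downarrow$. Its morphisms are $\kk$-linear combinations of framed oriented tangles, subject to three relations: the positive crossing $T$ satisfies $T-T^{-1}=q-q^{-1}$, a positive curl is $q^d$, and a circle is $[d]$.

The Hecke algebra $H=H_r$ has generators $T_1,\dots,T_{r-1}$, subject to the braid relations and $(T_i-q)(T_i+q^{-1})=0$. The usual reduction to descending diagrams shows that $H_r\to\End_{\Sk_d}(\uparrow^r)$ is onto. Cups, caps and crossings identify every non-zero morphism space of $\Sk_d$ with some $\End_{\Sk_d}(\uparrow^r)$. We call this identification \emph{bending}.

Write $*$ for the anti-involution of $H$ fixing each $T_i$, and $\sgn$ for the one-dimensional module with character $\chi(T_i)=-q^{-1}$. A \emph{sign vector} in an $H$-module is a vector on which $H$ acts by $\chi$. For a composition $\mu$ put
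\[x_\mu=\sum_{w\in S_\mu}q^{\len(w)}T_w,\qquad y_\mu=\sum_{w\in S_\mu}(-q)^{-\len(w)}T_w .\]
Then $Hy_\mu$ is induced from the sign representation of the parabolic subalgebra, and $\chi(y_c)$ is a power of $q$ times $[c]!$. The Jucys--Murphy element $L_{c+1}=\sum_{i=1}^cT_c\cdots T_{i+1}T_iT_{i+1}\cdots T_c$ is fixed by $*$ and commutes with $H_c$. Expanding over cosets gives
\begin{equation}\label{eq:jm}
y_{c+1}=(1-q^{-1}L_{c+1})y_c,\qquad \chi(1-q^{-1}L_{c+1})=q^{-c}[c+1].
\end{equation}

\subsection{Specht modules}
For a partition $\mu$ of $r$, let $H^{\rhd\mu}$ be the ideal generated by the $y_\nu$ with $\nu$ strictly dominating $\mu$, and put $S(\mu)=Hy_\mu/(Hy_\mu\cap H^{\rhd\mu})$. Up to the automorphism $T_i\mapsto-T_i^{-1}$, this is the dual of the Specht module $S^\mu$ of Dipper and James. Its dimension is the number $f^\mu$ of standard tableaux of shape $\mu$. We use the following facts from \cite{DJ,Mu,Ma}. When $\ell=\infty$, congruence modulo $\ell$ means equality.

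\begin{enumerate}
\item[(S1)] The kernel of $Hy_\mu\to S(\mu)$ is generated by the Garnir elements $\sigma_{i,t}y_\mu$, for $1\leq t\leq\mu_{i+1}$. Here $\sigma_{i,t}=\sum(-q)^{-\len(w)}T_w$, summed over the shuffles of the $i$th group of strands with the first $t$ strands of the next group. The element $\sigma_{i,t}y_\mu$ lies in $y_\nu H$, where $\nu=(\dots,\mu_i+t,\mu_{i+1}-t,\dots)$. This is the dual of the kernel intersection theorem \cite[\S7]{DJ}.
\item[(S2)] If $\nu\subseteq\mu$, then $S(\nu)$ is a subquotient of the restriction of $S(\mu)$. For $a\geq b$, the module $Hy_{(a,b)}$ is filtered by the $S(a+s,b-s)$ with $0\leq s\leq b$.
\item[(S3)] If $\mu$ has fewer than $\ell$ parts, then $S(\mu)$ has a simple socle $D(\mu)$, which is self-dual and occurs once. The other composition factors are $D(\nu)$ with $\nu$ strictly dominating $\mu$ and in the same block. Partitions in the same block have the same contents modulo $\ell$. In particular, if $0<s<\ell$ and $(a,b)$ and $(a+s,b-s)$ are in the same block, then $s\equiv b-a-1\pmod\ell$.
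\item[(S4)] If $\nu_1$ exceeds the number of parts of $\mu$, then $x_\mu Hy_\nu=0$.
\end{enumerate}

\subsection{The additional relation}
For the rest of this section we assume that $\ell\geq m+2$. Let $w_\Xi\in S_{2m+2}$ send $i\mapsto2i-1$ and $m+1+i\mapsto2i$ for $1\leq i\leq m+1$, and put
\[g=x_{(2^{m+1})}\,T_{w_\Xi}\,y_{(m+1,m+1)}.\]
This is a Young symmetriser for the rectangle with $m+1$ rows and two columns. It is non-zero, since its terms are distinct basis elements of $H_{2m+2}$. For $m=1$ it is, up to a unit, the non-MOY relation of \cite{Gr} with $k=l=2$ and $s=t=1$, precomposed with two merges.

\begin{definition}
Let $\Sk^\Xi$ be the quotient of $\Sk_{m-1}$ by the monoidal ideal generated by $g$ and $g^*$. Let $J\subseteq H_r$ be the two-sided ideal generated by $g$ and $g^*$, taken to be zero if $r<2m+2$, and put $A=A_r=H_r/J$.
\end{definition}

Conjugation by a braid moves $g$ to any position, so juxtaposition $A_r\otimes A_s\to A_{r+s}$ is well defined. Both $*$ and $\chi$ descend to $A$. Call an integer $c$ \emph{critical} if $c>m$ and $c\equiv m\pmod\ell$.

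\begin{lem}\label{le:two}
Let $c\geq m+1$ and $S=S(c,m+1)$. Every composition factor of $S/JS$ has the form $S(c',c+m+1-c')$, with $c'>c$ and $c'$ critical.
\end{lem}
\begin{proof}
Write $x=x_{(2^{m+1})}$ and $y=y_{(m+1,m+1)}$. Since $[m+1]!\neq0$, both $xg$ and $gy$ are non-zero multiples of $g$. By (S4), $x$ annihilates $H^{\rhd(m+1,m+1)}$, so $g$ is not in this ideal. Hence $g$ acts non-trivially on the generator of $S(m+1,m+1)$, and (S2) gives $JS\neq0$. Thus $JS$ contains the socle of $S$.

By (S3), any remaining factor is $D(c',b')$, where $(c',b')=(c+s,m+1-s)$ with $0<s\leq m+1$ and $s\equiv m-c$. So $c'$ is critical. A further factor of $S(c',b')$ would require $0<s'\leq b'$ with $s'\equiv b'-m-1$. This is impossible because $b'\leq m$ and $\ell>m+1$. Therefore $D(c',b')=S(c',b')$.
\end{proof}

\subsection{Divided antisymmetrisers}
Define $\theta_c\in A_c$ recursively, starting from $\theta_1=1$. If $c$ is not critical, put
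\[\theta_c=(1-q^{-1}L_c)\theta_{c-1}.\]
If $c$ is critical, let $b_c$ be the central idempotent of the block of $\sgn$ in $H_c$, and put
\[\theta_c=b_c\,(e_{c-m-1}\otimes e_{m+1}),\qquad\text{where } e_a=\theta_a/\chi(\theta_a).\]
By \eqref{eq:jm}, $\theta_c=y_c$ for $c<m+\ell$.

\begin{prop}\label{pr:theta}
The elements $\theta_c$ are well defined and have the following properties.
\begin{enumerate}
\item[(a)] $\theta_c^*=\theta_c$, and $\theta_c$ is a sign vector in $A_c$.
\item[(b)] If $c$ is admissible, then $\chi(\theta_c)\neq0$ and $e_c$ is an idempotent.
\item[(c)] $(1-q^{-1}L_c)\theta_{c-1}$ lies in the two-sided ideal generated by $\theta_c$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $c$. By (a) for $c-1$, there is a module map $H_cy_{c-1}\to A_c$ sending $y_{c-1}$ to $\theta_{c-1}$. By \eqref{eq:jm} it sends $y_c$ to $\xi=(1-q^{-1}L_c)\theta_{c-1}$, so $\xi$ is a sign vector. Also $\xi^*=\xi$, since $L_c$ commutes with $H_{c-1}$.

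If $c$ is not critical, this proves (a) and (c). If it is moreover admissible, then so is $c-1$, and $[c]\neq0$. So $\chi(\theta_c)\neq0$ by \eqref{eq:jm}, and (b) follows from $\theta_c^2=\chi(\theta_c)\theta_c$.

Suppose that $c$ is critical, and put $c_0=c-m-1$. Then $c_0\equiv-1\pmod\ell$ and $c_0\geq m+1$, so $c_0$ and $m+1$ are admissible. Thus $\theta_c$ is a $*$-invariant idempotent with $\chi(\theta_c)=1$. The module $A\theta_c$ is a quotient of $b_cY/Jb_cY$, where $Y=Hy_{(c_0,m+1)}$.

By (S2), $Y$ is filtered by the $S(c_0+s,m+1-s)$. By (S3), only $s=0$ and $s=m+1$ can belong to the block of $\sgn=S(c)$. The only critical integer in $(c_0,c]$ is $c$. Lemma \ref{le:two} therefore shows that every composition factor of $A\theta_c$ is $\sgn$. Each $T_i$ is diagonalisable since $[2]\neq0$, so it acts on $A\theta_c$ as $-q^{-1}$. This proves (a) and (b). Finally $\theta_c\xi=\chi(\theta_c)\xi=\xi$, which proves (c).
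\end{proof}

\begin{definition}
The objects of $\Web^\Xi$ are the sequences of oriented admissible colours. A strand of colour $c$ stands for $c$ parallel strands carrying $e_c$, or its rotation if the strand points downwards. The morphisms are those of $\Sk^\Xi$, composed on both sides with these idempotents.
\end{definition}

For colours less than $\ell$, the $e_c$ are the usual antisymmetrising idempotents. The merge and split vertices of the MOY calculus are then multiples of $e_{k+l}$.

\subsection{A spanning set}
Let $\mathcal M_r$ be the set of partitions $\mu$ of $r$ with $\mu_2\leq m$. For $\mu\in\mathcal M_r$ put
\[\Theta_\mu=\theta_{\mu_1}\otimes y_{\mu_2}\otimes y_{\mu_3}\otimes\cdots\in A_r.\]

\begin{prop}\label{pr:span}
We have $\dim A_r\leq\sum_{\mu\in\mathcal M_r}(f^\mu)^2$.
\end{prop}
\begin{proof}
Let $I_{>c}$ be the two-sided ideal generated by the $\theta_{c'}\otimes1$ with $c'>c$. We first show that
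\begin{equation}\label{eq:garnir}
\sigma_{1,t}(\theta_c\otimes y_b)\in I_{>c}\qquad(1\leq t\leq b).
\end{equation}
As $y_b\in y_tH$, we may assume that $t=b$. We have $\sigma_{1,t}(y_c\otimes y_t)=y_{c+t}\in Hy_{c+1}$. Applying the module map $y_c\mapsto\theta_c$ puts the element in \eqref{eq:garnir} in $A(1-q^{-1}L_{c+1})\theta_c$, and Proposition \ref{pr:theta}(c) applies.

Next we show that
\begin{equation}\label{eq:second}
\theta_c\otimes y_{m+1}\in I_{>c}\qquad(c\geq m+1).
\end{equation}
Let $M$ be the left ideal that this element generates in $A_{c+m+1}/I_{>c}$. By \eqref{eq:garnir} and (S1), $M$ is a quotient of $S/JS$, where $S=S(c,m+1)$. By Lemma \ref{le:two}, any composition factor of $M$ is some $S(c',b')$ with $c'>c$ critical. The element $\theta_{c'}$ acts on its generator by $\chi(\theta_{c'})=1$, but annihilates $M$. So $M=0$.

Now order $\mathcal M_r$ lexicographically, and let $A^{>\mu}$ be the ideal generated by the $\Theta_\nu$ with $\nu>\mu$. Write $c=\mu_1$. Then $A^{>\mu}$ contains $I_{>c}$, since $\theta_{c'}\otimes1=\Theta_{(c',1,\dots,1)}$. We claim that $\sigma_{i,t}\Theta_\mu\in A^{>\mu}$ for all $i$ and $t$.

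For $i=1$ this is \eqref{eq:garnir}. For $i\geq2$, (S1) and conjugation by a braid put the element in the ideal generated by $\theta_c\otimes y_\nu$, for a partition $\nu>(\mu_2,\mu_3,\dots)$. If $\nu_1\leq\min(c,m)$, this generator is $\Theta_{(c,\nu)}$. Otherwise it lies in $I_{>c}$: by \eqref{eq:second} if $c>m$, and because $y_{c+1}=\theta_{c+1}$ if $c\leq m$. This proves the claim.

Modulo $A^{>\mu}$, the left ideal $A\Theta_\mu$ is therefore a quotient of $S(\mu)$. So it is spanned by $f^\mu$ elements $h_i\Theta_\mu$. Applying $*$, we see that $A\Theta_\mu A$ is spanned modulo $A^{>\mu}$ by the $h_i\Theta_\mu h_j^*$. The result follows because $\Theta_{(1^r)}=1$.
\end{proof}

\section{Representation theory of \texorpdfstring{$U_q(\gl(m|n))$}{Uq(gl(m|n))}}
In this section $m,n\geq1$ and $\ell$ are arbitrary.

\subsection{The quantum group}
We use Lusztig's form of $U_q(\gl(m|n))$, specialised to $\kk$. Modules are graded by the weight lattice $\Z^{m+n}=\bigoplus\Z\varepsilon_i$. Morphisms preserve weights and commute with the divided powers $E_i^{(a)}$ and $F_i^{(a)}$.

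The standard module $V$ has basis $v_1,\dots,v_{m+n}$. The vector $v_i$ has weight $\varepsilon_i$, and parity $|i|=0$ for $i\leq m$ and $|i|=1$ otherwise. We have $E_iv_{i+1}=v_i$ and $F_iv_i=v_{i+1}$, and these operators kill the other basis vectors. The coproduct is
\[\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad\Delta(F_i)=F_i\otimes1+K_i\otimes F_i,\]
where $K_i$ acts on weight $\mu$ by $q$ to the power $(-1)^{|i|}\mu_i-(-1)^{|i+1|}\mu_{i+1}$.

\subsection{Relation to diagram calculus}
The Reshetikhin--Turaev functor is defined over $\Z[q^{\pm1}]$, and sends $\Sk_{m-n}$ to the category of modules, with $\uparrow\,\mapsto V$ and $\downarrow\,\mapsto V^*$. The crossing acts on $v_i\otimes v_i$ by $q$ if $|i|=0$ and by $-q^{-1}$ if $|i|=1$. For $i<j$,
\[T(v_i\otimes v_j)=(-1)^{|i||j|}v_j\otimes v_i+(q-q^{-1})v_i\otimes v_j,\qquad T(v_j\otimes v_i)=(-1)^{|i||j|}v_i\otimes v_j.\]
We call a morphism \emph{diagrammatic} if it is in the image of this functor.

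Give $V^{\otimes r}$ the bilinear form for which the words in the $v_i$ are orthonormal. Then $h^*$ is the transpose of $h\in H_r$. On each weight space, the transpose of $E_i^{(a)}$ is a unit multiple of $F_i^{(a)}$. So transposes of endomorphisms are endomorphisms, and orthogonal complements of submodules are submodules.

A partition $\lambda$ is a \emph{hook} if $\lambda_{m+1}\leq n$. We identify it with the weight
\[(\lambda_1,\dots,\lambda_m\,|\,(\lambda'_1-m)_+,\dots,(\lambda'_n-m)_+),\]
where $\lambda'$ is the conjugate partition. We need generic Schur--Weyl duality \cite{BKK,Mi}: over $\Q(q)$, the bimodule $V^{\otimes r}$ is $\bigoplus V(\lambda)\otimes S^\lambda$, summed over the hooks of size $r$, where $V(\lambda)$ is absolutely simple of highest weight $\lambda$. In particular, for $n=1$ the elements $g$ and $g^*$ act as zero over $\Z[q^{\pm1}]$, and hence over $\kk$. So the functor descends to $\Sk^\Xi$.

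\subsection{Primitive vectors}
A vector is \emph{primitive} if it is killed by every $E_i^{(a)}$ with $a\geq1$. Write $\Prim_\mu M$ for the space of primitive vectors of weight $\mu$ in $M$.

\begin{lem}\label{le:prim}
Let $M$ be a submodule of $V^{\otimes r}$.
\begin{enumerate}
\item[(a)] If $\sum_jx_j\otimes v_j\in M\otimes V$ is primitive, then so is the last non-zero $x_j$. Hence
\[\dim\Prim_\mu(M\otimes V)\leq\sum_j\dim\Prim_{\mu-\varepsilon_j}M.\]
\item[(b)] If $\Prim_\mu M\neq0$, then $\mu_i\geq\mu_{i+1}$ for all $i\neq m$, and $\mu_{m+1}>0$ implies $\mu_m>0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), apply $E_i^{(a)}$ and take the coefficient of $v_j$. It is a unit multiple of $E_i^{(a)}x_j$, plus a term depending linearly on $x_{j+1}=0$.

The first part of (b) is the usual property of finite-dimensional modules for Lusztig's $U_q(\mathfrak{sl}_2)$. Suppose that $\mu_m=0<\mu_{m+1}$. Then $E_m$ sends distinct words of weight $\mu$ to non-zero vectors with disjoint supports, so it is injective on this weight space.
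\end{proof}

Order the weights lexicographically. Let $\mathcal E_r$ be the algebra of module endomorphisms of $V^{\otimes r}$, and let $\mathcal E_r^{\leq\mu}$ be the subspace of those which vanish on all weights greater than $\mu$.

\begin{lem}\label{le:lead}
The restriction of any $f\in\mathcal E_r^{\leq\mu}$ to weight $\mu$ lies in $\Prim_\mu V^{\otimes r}\otimes\Prim_\mu V^{\otimes r}$, where $x\otimes x'$ acts as $u\mapsto\langle x',u\rangle x$.
\end{lem}
\begin{proof}
If $u$ has weight $\mu$, then $E_i^{(a)}fu=fE_i^{(a)}u=0$. The same holds for the transpose of $f$.
\end{proof}

\subsection{Exterior powers}
Now let $n=1$ and $\ell\geq3$, and write $w=v_{m+1}$. The exterior power $\ext^cV$ is the quotient of $V^{\otimes c}$ by the images of all $T_i+q^{-1}$.

The formulas for $T$ show that a weight space of $V^{\otimes c}$ contains a non-zero sign vector only if no even letter is repeated. In that case its sign vectors are the multiples of $\sum_u(-q)^{\operatorname{inv}(u)}u$, where $u$ runs over the words of that weight and $\operatorname{inv}$ counts strict inversions. The greatest such weight $\omega_c$ is that of the word $u_c$ formed by the first $c$ letters of $v_1\cdots v_mww\cdots$. Let $z_c$ be the corresponding sum.

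Write $\doteq$ for equality up to a factor $\pm q^a$. Over $\Z[q^{\pm1}]$ we have
\begin{equation}\label{eq:yu}
y_cu_c\doteq[(c-m)_+]!\,z_c .
\end{equation}
Indeed, the left side is a sign vector. Factor $y_c$ as a sum over cosets times the antisymmetriser on the letters $w$. The latter acts by the factorial, and only the longest coset representative contributes to the word with the most inversions. Combining \eqref{eq:yu} with \eqref{eq:jm}, and cancelling in $\Z[q^{\pm1}]$, gives
\begin{equation}\label{eq:step}
(1-q^{-1}L_c)(z_{c-1}\otimes w)\doteq[c-m]\,z_c\qquad(c>m).
\end{equation}

\begin{lem}\label{le:thetaacts}
Let $\ell\geq m+2$. Then $\theta_c$ vanishes on weights greater than $\omega_c$, and acts on weight $\omega_c$ as a non-zero multiple of $z_c\otimes z_c$. If $c$ is admissible, then $e_cV^{\otimes c}\cong\ext^cV$.
\end{lem}
\begin{proof}
By Proposition \ref{pr:theta}(a), $\theta_c$ is symmetric and its image consists of sign vectors. So for the first statement it only remains to show that $\theta_c$ is non-zero on weight $\omega_c$. For $c\leq m$ this is \eqref{eq:yu}. If $c$ is critical, then $\theta_cz_c=\chi(\theta_c)z_c=z_c$. Otherwise $[c-m]\neq0$, and by induction $\theta_{c-1}u_{c-1}$ is a non-zero multiple of $z_{c-1}$. So $\theta_cu_c\neq0$ by \eqref{eq:step}.

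For the second statement, $e_c(T_i+q^{-1})=0$ for all $i$, while $1-e_c\in\ker\chi=\sum_i(T_i+q^{-1})A_c$. So the kernel of $e_c$ is the sum of the images of the $T_i+q^{-1}$.
\end{proof}

\section{The presentation for \texorpdfstring{$\gl(m|1)$}{gl(m|1)}}
In this section $n=1$. Thus $\lambda$ is a hook exactly when $\lambda'\in\mathcal M_r$.

\subsection{Schur--Weyl duality}
For a hook $\lambda$, put $z_\lambda=z_{\lambda'_1}\otimes z_{\lambda'_2}\otimes\cdots$. This vector has weight $\lambda$.

\begin{lem}\label{le:cyclic}
We have $\dim H_rz_\lambda\geq f^\lambda$.
\end{lem}
\begin{proof}
Take a removable box of $\lambda$, at the foot of a column of length $c$. Let $\lambda^-$ be the result of removing it, and put $j=\min(c,m+1)$. Then $z_c$ equals $z_{c-1}\otimes v_j$ plus terms ending in a letter smaller than $j$.

Move the last strand of this column to the far right using negative crossings. Now $T^{-1}(v_a\otimes v_b)$ is a unit multiple of $v_b\otimes v_a$, plus possibly a term whose second letter is smaller than $a$. The unit is $1$ unless $a=b$, and the number of letters $j$ in the later columns is fixed. So $H_rz_\lambda$ contains a vector
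\[z_{\lambda^-}\otimes v_j+\sum_{i<j}x_i\otimes v_i .\]
By induction, applying $H_{r-1}$ to it gives $f^{\lambda^-}$ vectors whose coefficients of $v_j$ are independent, and in which no greater last letter occurs. Different removable boxes give different $j$, because only the first column can be longer than $m$. The result follows from $\sum f^{\lambda^-}=f^\lambda$.
\end{proof}

\begin{thm}\label{th:duality}
If $\ell>m+1$, then $A_r\to\mathcal E_r$ is an isomorphism for every $r$. Both algebras have dimension $N_r=\sum_\lambda(f^\lambda)^2$, summed over the hooks of size $r$.
\end{thm}
\begin{proof}
For $n=1$, the weights allowed by Lemma \ref{le:prim}(b) are exactly the hooks. By Lemma \ref{le:prim}(a) and induction, $\dim\Prim_\lambda V^{\otimes r}\leq f^\lambda$. So Lemma \ref{le:lead} gives $\dim\mathcal E_r\leq N_r$.

We have $y_c=\theta_c$ for $c\leq m$. Hence, by Lemma \ref{le:thetaacts}, $\Theta_{\lambda'}$ lies in $\mathcal E_r^{\leq\lambda}$ and acts on weight $\lambda$ as a non-zero multiple of $z_\lambda\otimes z_\lambda$. The elements $h\Theta_{\lambda'}h'$, for $h,h'\in H_r$, also lie in $\mathcal E_r^{\leq\lambda}$. Their restrictions to weight $\lambda$ span $H_rz_\lambda\otimes H_rz_\lambda$. By Lemma \ref{le:cyclic}, the image of $A_r$ has dimension at least $N_r$.

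Finally, $\dim A_r\leq N_r$ by Proposition \ref{pr:span}. The three inequalities together prove the theorem.
\end{proof}

\subsection{The equivalence of categories}
\begin{thm}\label{th:main}
If $\ell>m+1$, then the functor from $\Sk^\Xi$ to $U_q(\gl(m|1))$-modules is fully faithful. It induces an equivalence of monoidal categories $\Web^\Xi\to\Rep$.
\end{thm}
\begin{proof}
In the sequence $A_r\to\End_{\Sk^\Xi}(\uparrow^r)\to\mathcal E_r$, the first map is onto and the composite is bijective. So both maps are bijective. The functor commutes with bending, which deals with every pair of objects having the same signed number of strands. For any other pair both morphism spaces are zero, since module maps preserve the sum of the coordinates of a weight. The second statement now follows from Lemma \ref{le:thetaacts}.
\end{proof}

\begin{cor}
The first statement of Theorem \ref{th:main} holds over any commutative ring in which $q$ and $[m+1]!$ are invertible.
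\end{cor}
\begin{proof}
Over $\Z[q^{\pm1},1/[m+1]!]$, consider the complex of finite free modules
\[P\to H_r\to\End_0(V^{\otimes r})\to P'.\]
Here $P$ maps onto $J$, the third term consists of the weight-preserving linear maps, and the last arrow takes commutators with the divided powers. By Theorem \ref{th:duality}, the complex is exact at its two middle terms over every residue field. So it is locally split exact there, and remains exact after any base change. Now argue as in Theorem \ref{th:main}.
\end{proof}

\subsection{Sharpness}
The following argument is the quantum version of one in \cite{CEKO}.

\begin{prop}\label{pr:sharp}
If $\ell\leq m+1$, then $H_{m+\ell}\to\mathcal E_{m+\ell}$ is neither injective nor surjective. In particular, the functor on $\Sk_{m-1}$ is not full.
\end{prop}
\begin{proof}
Let $c\geq m+\ell$. Every word of length $c$ either repeats an even letter or contains $w$ at least $\ell$ times. Since $y_cT_i=-q^{-1}y_c$, we may sort the word before applying $y_c$. In the first case a factor $y_2$ kills it, and in the second $y_\ell$ acts by $[\ell]!=0$. So $y_c$ acts as zero.

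Now take $c=m+\ell\leq2m+1$. Every partition of $c$ is a hook, so $\mathcal E_c$ has dimension $c!$ over $\Q(q)$. It is defined by linear equations over $\Z[q^{\pm1}]$, so its dimension over $\kk$ is at least $c!$. The image of $H_c$ is smaller.
\end{proof}

\begin{remark}
Suppose that $m+1<\ell<\infty$ and $c\geq m+\ell$. The MOY split map $\ext^cV\to V^{\otimes c}$ is induced by $y_c$, so it vanishes by the proof above. The map induced by $\theta_c$ does not. Thus the usual trivalent vertices do not suffice at these colours.
\end{remark}

\section{Typical representations of \texorpdfstring{$\gl(m|n)$}{gl(m|n)}}
From now on $m,n\geq1$ and $m+n<\ell<\infty$. Let $\rho=(n^m)$.

\subsection{Residue sequences}
For $\bi\in(\Z/\ell)^r$, let $e(\bi)\in H_r$ be the projection to the generalised eigenspace on which each $L_k$ has eigenvalue $q^{i_k}[i_k]$, where $L_1=0$. These idempotents are fixed by $*$, and $e(\bi)\otimes1=\sum_ce(\bi,c)$. Put $X(\bi)=e(\bi)V^{\otimes r}$.

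Choose a complete local domain $\mathcal O$ of characteristic zero, with residue field $\kk$ and with a transcendental lift of $q$. The idempotent $e(\bi)$ lifts to $\mathcal O$. Over the fraction field it is the sum of the Young idempotents of the standard tableaux with residue sequence $\bi$; see \cite{Ma}.

Let $N(\bi,\lambda)$ be the number of these tableaux with shape $\lambda$. Primitive vectors are defined by linear equations over $\mathcal O$, so generic Schur--Weyl duality gives
\begin{equation}\label{eq:semi}
\dim\Prim_\lambda X(\bi)\geq N(\bi,\lambda)\qquad\text{for every hook }\lambda.
\end{equation}
Call $\bi$ \emph{tight} if equality always holds and $X(\bi)$ has no primitive vectors of other weights.

Every partition inside $\rho$ has all hook lengths less than $\ell$, so it is the only partition with its multiset of residues. Fix a standard tableau of shape $\rho$, with residue sequence $\bi_0$. No initial segment of $\bi_0$ belongs to a second tableau. Put $\cK=X(\bi_0)$.

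\begin{lem}\label{le:tight}
Every sequence beginning with $\bi_0$ is tight.
\end{lem}
\begin{proof}
Suppose that $\bi$ is tight, and that each hook $\lambda$ with $N(\bi,\lambda)>0$ either contains $\rho$ or has at most $m$ rows. For such $\lambda$, any weight $\lambda+\varepsilon_j$ allowed by Lemma \ref{le:prim}(b) is a hook obtained by adding a box. By Lemma \ref{le:prim}(a), the primitive vectors of $X(\bi)\otimes V=\bigoplus_cX(\bi,c)$ therefore have total dimension at most $\sum_{c,\mu}N((\bi,c),\mu)$, with $\mu$ running over hooks. Comparing with \eqref{eq:semi}, we see that every $(\bi,c)$ is tight. The lemma follows by induction from the empty sequence.
\end{proof}

Call a sequence beginning with $\bi_0$ \emph{simple} if it belongs to exactly one tableau of hook shape. If $\bi$ is simple, the primitive vectors of $X(\bi)$ form a line $\kk x_\bi$, which is the highest weight space. The form is non-degenerate on $X(\bi)$, so $\langle x_\bi,x_\bi\rangle\neq0$. A non-zero proper submodule and its orthogonal complement would both contain $x_\bi$. Hence $X(\bi)$ is a simple module.

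\subsection{Beads and holes}
Represent a hook $\lambda\supseteq\rho$ by \emph{beads} at the integers $a_i=\lambda_i-i+1$ for $i\leq m$, and \emph{holes} at $b_j=j-\lambda'_j$ for $j\leq n$. Adding a box of content $c$ within the hook either moves a bead from $c$ to $c+1$, or moves a hole from $c+1$ to $c$. Two beads may not occupy the same integer, and neither may two holes. Call $\lambda$ \emph{good} if the $m+n$ positions are distinct modulo $\ell$. The partition $\rho$ is good, with holes at $1-m,\dots,n-m$ and beads at $n-m+1,\dots,n$.

Suppose that $\lambda$ is good and that its holes are consecutive integers. Take a bead at $c$, and let $c'>c$ be the least integer not congruent to a hole, so that $c'=c+1$ or $c'=c+n+1$. If $c'$ is not congruent to a bead, we may \emph{slide} the bead to $c'$, using the residues $c,c+1,\dots,c'-1$.

This is the only way to add boxes with these residues within the hook. That is clear if $c'=c+1$. Otherwise there is one alternative at the first step, which is to move the lowest hole. The remaining holes are then forced to move in turn, and nothing can move at the last step. If instead the bead moves first, the lowest hole stays in place and blocks the others. So a slide extends a simple sequence to a simple sequence, and the new shape is good. In the same way, a hole can slide downwards when the beads are consecutive.

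Let $\rho^{(a)}$ be obtained from $\rho$ by moving each bead up and each hole down by $a\ell$. Since $\ell>m+n$, there is an unoccupied residue. We can therefore slide the beads one after another, starting from the top, and repeat until each has advanced by $\ell$. The same applies to the holes. This leads from $\rho^{(a)}$ to $\rho^{(a+1)}$, with either the beads or the holes going first.

Only two boxes can be added to $\rho^{(a)}$ within the hook. They have the distinct residues $n$ and $-m$, and they are the first slides of these two routes.

\begin{lem}\label{le:retract}
For each $a\geq0$, the module $\cK\otimes V^{\otimes a}$ is a retract, through diagrammatic maps, of a direct sum of modules $X(\bi)\otimes(V^*)^{\otimes s}$ with $\bi$ simple of shape $\rho^{(a)}$.
\end{lem}
\begin{proof}
Let $\bi$ and an extension $\bi\bj$ be simple, with good shapes $\lambda$ and $\tilde\lambda$, and let $\bj$ have length $s$. Bending the last $s$ strands of $e(\bi\bj)$ gives diagrammatic maps
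\[X(\bi)\to X(\bi\bj)\otimes(V^*)^{\otimes s}\to X(\bi),\]
whose composite is the partial trace of $e(\bi\bj)$. We compute it over $\mathcal O$, where $e(\bi\bj)$ acts as a single Young idempotent.

Let $h_\lambda$ be the product of the quantum hook lengths of $\lambda$. Closing the last strand of a Young idempotent of shape $\lambda+\square$ gives the preceding idempotent, multiplied by $[m-n+c]\,h_\lambda/h_{\lambda+\square}$, where $c$ is the content of $\square$. This is the formula for the weights of the Markov trace \cite{We}.

The hook lengths of the boxes in $\rho$ are the $a_i-b_j$. Applying the hook-content formula to the boxes to the right of $\rho$, and to those below it, shows that the composite is $\pm\delta(\tilde\lambda)/\delta(\lambda)$, where
\[\delta(\lambda)=\frac{\prod_{i<i'}[a_i-a_{i'}]\,\prod_{j<j'}[b_{j'}-b_j]}{\prod_{i,j}[a_i-b_j]}.\]
This is a unit of $\mathcal O$ when $\lambda$ is good. So $X(\bi)$ is a diagrammatic retract of $X(\bi\bj)\otimes(V^*)^{\otimes s}$.

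Now let $\bi$ be simple of shape $\rho^{(a)}$. Then $X(\bi)\otimes V=X(\bi,n)\oplus X(\bi,-m)$. Both of these sequences are simple of good shape, and both extend by slides to $\rho^{(a+1)}$. The lemma follows by induction on $a$, using the braiding to move $V$ past the copies of $V^*$.
\end{proof}

\begin{lem}\label{le:generate}
Let $\bi$ be simple of shape $\lambda=\rho^{(a)}$, and put $s=|\lambda|-mn$. Every morphism $X(\bi)\to\cK\otimes V^{\otimes s}$ is diagrammatic.
\end{lem}
\begin{proof}
Put $N=a\ell$, $\alpha=(N^m)$ and $\beta=(N^n)$. Starting from $\bi_0$, slide each hole down by $N$ to obtain a simple sequence $\bi_1$, of shape $\lambda^1$. Then slide each bead up by $N$ to obtain a simple sequence $\bi_2$, of shape $\lambda$. Put
\[P_1=\Prim_{\lambda^1}(\cK\otimes V^{\otimes Nn}),\qquad P=\Prim_\lambda(\cK\otimes V^{\otimes s}).\]
Lemma \ref{le:tight} shows that their dimensions count skew standard tableaux. So $\dim P_1=f^\beta$ and $\dim P=\binom s{Nn}f^\alpha f^\beta$.

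Let $V_0$ and $V_1$ be the even and odd parts of $V$. Let $S_0\subseteq V_0^{\otimes Nm}$ and $S_1\subseteq V_1^{\otimes Nn}$ be the spaces of vectors of weights $\alpha$ and $\beta$ which are killed by the $E_i^{(t)}$ with $i\neq m$. By the kernel intersection theorem, these are the Specht modules $S^\alpha$ and $S^\beta$, the second with a sign twist. By (S3), each has a simple self-dual head which occurs once. The radical of any non-zero invariant form on such a module is its unique maximal submodule. So any vector which is non-isotropic for an invariant form generates the module.

Let $\tau\colon\cK\otimes V^{\otimes t}\to V^{\otimes t}$ take the coefficient of the highest weight vector of $\cK$. It commutes with $H_t$. It is injective on primitive vectors, by repeated use of Lemma \ref{le:prim}(a). For $i>m$, no weight of $\cK$ has the form $\rho-u(\varepsilon_i-\varepsilon_{i+1})$ with $u>0$, so $\tau(P_1)\subseteq S_1$. Comparing dimensions gives $\tau\colon P_1\cong S_1$. As $x_{\bi_1}$ is non-isotropic, it generates $P_1$ under $H_{Nn}$.

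The space $\Prim_\lambda(X(\bi_1)\otimes V^{\otimes Nm})$ has dimension $f^\alpha$ by Lemma \ref{le:tight}. It contains $x_{\bi_1}\otimes S_0$, so the two are equal. Thus $x_{\bi_2}=x_{\bi_1}\otimes y$ for some non-isotropic $y\in S_0$, and $y$ generates $S_0$. It follows that $\tau(H_sx_{\bi_2})$ contains $H_s(S_1\otimes S_0)$. A shuffle acts as a plain permutation on a word whose odd letters come first. So this last space has dimension $\binom s{Nn}f^\alpha f^\beta$, and therefore $H_sx_{\bi_2}=P$.

A morphism out of the simple module $X(\bi_2)$ is determined by the image of $x_{\bi_2}$. This proves the lemma for $\bi_2$. For general $\bi$, write $x_\bi=hx_{\bi_2}$ with $h\in H_s$. Then $e(\bi)he(\bi_2)$ is a diagrammatic isomorphism $X(\bi_2)\to X(\bi)$. Its transpose is diagrammatic and is a non-zero multiple of its inverse. So the lemma holds for $\bi$ as well.
\end{proof}

\subsection{Fullness}
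\begin{thm}\label{th:typical}
Let $m+n<\ell<\infty$, and let $Z,Z'$ be tensor products of copies of $V$ and $V^*$. Every morphism $\cK\otimes Z\to Z'$ is diagrammatic.
\end{thm}
\begin{proof}
First let $f$ be an endomorphism of $\cK\otimes V^{\otimes a}$. By Lemma \ref{le:retract}, the identity is a sum of composites $p_k\iota_k$ of diagrammatic maps, passing through modules $X(\bi)\otimes(V^*)^{\otimes s}$ with $\bi$ simple of shape $\rho^{(a)}$. Each $fp_k$ bends to a morphism $X(\bi)\to\cK\otimes V^{\otimes(a+s)}$, which is diagrammatic by Lemma \ref{le:generate}. So $f=\sum_k(fp_k)\iota_k$ is diagrammatic.

In general, bending reduces us to a morphism $f\colon\cK\to W$, where $W$ is a tensor product of copies of $V$ and $V^*$. Write $f$ as a composite
\[\cK\to W\otimes\cK^*\otimes\cK\to W\]
whose second map is evaluation. The module $\cK^*$ is a diagrammatic summand of $(V^*)^{\otimes mn}$. After braiding, the first map is thus a morphism $\cK\to\cK\otimes V^{\otimes a}\otimes(V^*)^{\otimes b}$. It is zero unless $a=b$, in which case it bends to an endomorphism of $\cK\otimes V^{\otimes a}$.
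\end{proof}

In particular, for any endomorphism $f$ of $V^{\otimes r}$, the morphism $1_\cK\otimes f$ is diagrammatic. The quantum dimension of $\cK$ is zero, so $f$ cannot be recovered from it by closing off $\cK$. Whether $f$ itself is always diagrammatic when $m,n\geq2$ and $\ell>m+n$ remains open.

\end{document}
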